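\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\A{\hat{\mathcal A}}
\def\D{\mathcal D}
\def\cR{\mathcal R}
\def\cL{\mathcal L}
\def\cB{\mathcal B}
\def\cP{\mathcal P}
\def\cV{\mathcal V}
\def\cC{\mathcal C}
\def\d{\partial}
\def\bn{\bar\nabla}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\title[Deformations of generalised bi-Hamiltonian structures]{The deformations of a semisimple generalised bi-Hamiltonian structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify to all orders the deformations of a semisimple generalised bi-Hamiltonian structure of hydrodynamic type, the substitute for a Poisson pencil on a bi-flat F-manifold, when its exponents $\kappa_1,\dots,\kappa_N$ avoid $\mathbb Q_{\le0}$. The deformations are unobstructed. There is one functional parameter of KdV type for each $\kappa_i=1/2$, one of Burgers type for each $\kappa_i=1$ whose coordinate lines are straight, and no other.
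\end{abstract}
\maketitle

\section{Introduction}

Up to Miura transformations, the deformations of a semisimple Poisson pencil of hydrodynamic type in $N$ dependent variables are classified by $N$ functions of one variable, the central invariants. These invariants were shown to be complete in~\cite{lz05,dlz06}. They were shown to be arbitrary in~\cite{lz13} for the KdV pencil and in~\cite{cps18} in general. This classification is a basic part of the Dubrovin--Zhang theory~\cite{dz01} of the hierarchies associated with Frobenius manifolds.

Many integrable systems of conservation laws lie outside this theory. Examples are the Burgers hierarchy, the viscous conservation laws of~\cite{alm}, and the principal hierarchies of bi-flat F-manifolds~\cite{al13}, which come without a metric. Deformations of the latter were computed at low orders in two-component examples in~\cite{al18}, and particular deformations at all orders were obtained from F-cohomological field theories in~\cite{ablr}. As a first step towards a Dubrovin--Zhang theory for F-manifolds, Lorenzoni and Wang~\cite{lw} recently introduced generalised bi-Hamiltonian structures and described those of hydrodynamic type. Such a theory needs an analogue of the classification above. To our knowledge, the cohomology that governs this problem has been studied only when the leading term is a Poisson pencil~\cite{lwz}.

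Here we obtain the classification in any number of variables, under a non-resonance condition. The answer differs from the Poisson case. Each canonical coordinate $u^i$ carries an exponent $\kappa_i$, which equals $1/2$ for a Poisson pencil. It contributes a dispersive invariant if $\kappa_i=1/2$, a viscous invariant if $\kappa_i=1$ and the $u^i$-lines are straight, and nothing otherwise. Every choice of invariants is realised, and determines a deformation of the commuting flows. For resonant exponents we reduce the classification to a local problem, which we leave open.

The main tool comes from the computation of the bi-Hamiltonian cohomology of a scalar Poisson pencil by Carlet, Posthuma and Shadrin~\cite{cps16}. They reduce the complex to the locus $\lambda=u$ by a filtration, and contract what is left with the derivative in the first jet of the odd variable, whose commutator with the differential is essentially a weight operator. In our setting the weights depend on $\kappa_i$, and their zeros single out the values $1/2$ and $1$.

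\subsection{Basic notions}

Let $B=I_1\times\dots\times I_N$ be a product of open intervals with coordinates $u^i$, let $R=C^\infty(B)$, and let
\[
\A=R[u^i_s\ (s\ge1);\ \theta^i_s\ (s\ge0)],
\]
with $u^i_s$ even and $\theta^i_s$ odd. The derivation $\d$ raises the jet index $s$ by one, and we omit the index $s=0$. The subspace $\A^p_d$ consists of the elements of degree $p$ in the odd variables whose jet indices add up to $d$. For $p\ge-1$ let $\D^p_d$ be the space of derivations
\[
X=\sum_{i,s}\d^s(Xu^i)\frac{\d}{\d u^i_s}+\d^s(X\theta^i)\frac{\d}{\d\theta^i_s},
\qquad Xu^i\in\A^p_d,\quad X\theta^i\in\A^{p+1}_d.
\]
Their sum $\D$ is a Lie superalgebra.

A \emph{generalised bi-Hamiltonian structure of hydrodynamic type} is a pair $D_1,D_2\in\D^1_1$ such that $D_\lambda=D_2-\lambda D_1$ squares to zero for all $\lambda$. A Poisson pencil gives such a pair, but here no skew-symmetry is required. Let $g_a(u)$ be the matrix coefficient of $\theta_1$ in $D_au$. The structure is \emph{semisimple} if $g_1$ is invertible, $L=g_2g_1^{-1}=\operatorname{diag}(u^1,\dots,u^N)$, and the intervals $I_i$ are disjoint. We assume this throughout, and arrange $g_1=1$ by a linear change of the odd variables. By Lemma~\ref{lem:hydro} below,
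\begin{equation}\label{eq:pencil}
D_\lambda u^i=(u^i-\lambda)\Big(\theta^i_1+\sum_{j,k}\Gamma^i_{jk}u^j_1\theta^k\Big)+u^i_1\sum_k\omega^i_k\theta^k,
\end{equation}
where $\omega^i_k\in R$ and $\Gamma^i_{jk}$ are the coefficients of a flat torsion-free connection $\nabla$.

We call $\kappa_i=\omega^i_i$ the \emph{exponents}. We shall see that $\kappa_i$ depends only on $u^i$. Shrinking $B$ once and for all, we take the exponents to be bounded. An exponent is \emph{non-resonant} if it takes no value in $\mathbb Q_{\le0}$; in particular, positive exponents are non-resonant. Set
\begin{align*}
\cV_i&=\{a\in C^\infty(I_i):\ (\kappa_i-1)a=0,\ \ \Gamma^j_{ii}\,a=0\text{ for all }j\ne i\},\\
\cC_i&=\{c\in C^\infty(I_i):\ (2\kappa_i-1)c=0\}.
\end{align*}
The equations $\Gamma^j_{ii}=0$ say that the $u^i$-lines are straight in the flat coordinates of $\nabla$. This is Temple's condition~\cite{t83} from the theory of conservation laws.

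A \emph{deformation} is a pair $\tilde D_a=D_a+\sum_{k\ge1}\epsilon^kD_{a,k}$, with $D_{a,k}\in\D^1_{k+1}$, such that $\tilde D_\lambda=\tilde D_2-\lambda\tilde D_1$ squares to zero. Two deformations are \emph{equivalent} if they are conjugate by a Miura transformation $\exp(\sum_{k\ge1}\epsilon^kZ_k)$, with $Z_k\in\D^0_k$. We write $\Def$ for the set of equivalence classes. The problem is governed by the subcomplex
\[
\cP^p_d=\{X\in\D^p_d[\lambda]:\ \deg_\lambda X\le p\}
\]
of $(\D[\lambda],[D_\lambda,\cdot\,])$, whose cohomology we denote by $BH^p_d$. Symmetries lie in $BH^0$, infinitesimal deformations in $BH^1$, and obstructions in $BH^2$. The description of $\Def$, which is our main result, is Theorem~\ref{thm:main}.

\subsection{Organization of the paper}

In Section~\ref{sec:main} we show that the relevant cohomology of $\D[\lambda]$ is concentrated along the hyperplanes $\lambda=u^i$, and compute it there. In Section~\ref{sec:bh} we pass to $BH^p_d$ and classify the deformations. Section~\ref{sec:remarks} treats commuting flows, bi-flat F-manifolds and examples.

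\section{Main computation}\label{sec:main}

We shall use several coefficient rings. Each is a commutative $R$-algebra $\cR$ to which the derivations $\d_j=\d/\d u^j$ extend and still commute. Replacing $R$ by $\cR$ gives $\A_\cR$ and $\D_\cR$. All our differentials have bidegree $(1,1)$, so they preserve $d-p$.

\subsection{Structures of hydrodynamic type}

Let $T=\cR^N$ be the module of vector fields and $\nabla$ a connection on it. For $X\in\D_\cR$ and $s\in\A_\cR\otimes T$ put $(\nabla_Xs)^i=Xs^i+\sum\Gamma^i_{jk}(Xu^j)s^k$. The next lemma belongs to the hydrodynamic theory, for which we refer to~\cite{lw}; we include a proof for completeness.

\begin{lemma}\label{lem:hydro}
Let $D\in(\D_\cR)^1_1$ satisfy $Du=\nabla_\d\theta$. Then $D^2=0$ if and only if $\nabla$ is flat and torsion-free and $\nabla_D\theta=0$. A semisimple structure has the form~\eqref{eq:pencil}.
\end{lemma}

\begin{proof}
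The definitions of curvature and torsion give
\[
D^2u=\nabla_\d\nabla_D\theta+\operatorname{Riem}(Du,u_1)\theta-\tfrac12\operatorname{Tor}(Du,Du).
\]
Second jets occur only in the first term, so $D^2=0$ forces $\nabla_D\theta=0$. As $\theta$, $Du$ and $u_1$ are independent variables, the two other terms then vanish separately. Conversely, the three conditions give $D^2u=0$ and $D^2\theta=\nabla_D^2\theta=0$.

For a semisimple structure, use flat coordinates $v$ in which $D_1v=\theta_1$ and $D_1\theta=0$. Write $D_2v=L\theta_1+C(v_1,\theta)$, and let $Q(\theta_1,\theta)$ be the part of $D_2\theta$ that contains $\theta_1$. The terms containing $\theta_2$ in $[D_1,D_2]v$ and in $D_2^2v$ are
\[
(C+Q)(\theta_2,\theta)\qquad\text{and}\qquad LQ(\theta_2,\theta)+C(L\theta_2,\theta).
\]
Hence $C(\cdot,Y)$ commutes with $L$ for every $Y$. It is therefore diagonal in the coordinates $u^i$, which is~\eqref{eq:pencil}.
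\end{proof}

The following is a version of the triviality theorem of~\cite{g02,dz01}.

\begin{lemma}\label{lem:nondeg}
Let $Du=\nabla_\d\theta$ and $D^2=0$. Then $H^p_d(\D_\cR,[D,\cdot\,])=0$ for $d-p\ge2$. The subcomplex $d-p=1$ is quasi-isomorphic, naturally in $\cR$, to the de Rham complex of $(T,\nabla)$, with $\D^p$ corresponding to $(p+1)$-forms. If $\cR=R$, then $H^p_d=0$ for all $d\ge1$.
\end{lemma}

\begin{proof}
Describe $X\in\D_\cR^p$ by the pair $(Xu,\nabla_X\theta)$. By Lemma~\ref{lem:hydro},
\begin{equation}\label{eq:cone}
[D,X]u=\nabla_D(Xu)-(-1)^p\nabla_\d\nabla_X\theta,\qquad
\nabla_{[D,X]}\theta=\nabla_D\nabla_X\theta.
\end{equation}
So the part $d-p=k$ of $\D_\cR$ is an extension of the part $d-p=k-1$ of $(\A_\cR\otimes T,\nabla_D)$ by its part $d-p=k$.

The algebra $\A_\cR$ is freely generated over $\cR$ by $\theta$, $Du$ and the pairs $u_s$, $Du_s$ with $s\ge1$. These pairs form a contractible tensor factor. What remains is $\cR[\theta,Du]\otimes T$, the de Rham complex of the flat module $\bigwedge T^*\otimes T$. In it $d$ is the form degree and $p-d\ge0$ is the degree in $\bigwedge T^*$. This proves the first two claims, and the Poincar\'e lemma on $B$ gives the third.
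\end{proof}

\subsection{Localisation and a perturbation argument}

Put $z_i=u^i-\lambda$, $\Delta=\prod z_i$ and $\rho=L-\lambda$. Let $A_i$ be the matrix with $i$-th row $(\omega^i_k)_k$ and all other rows zero, and set
\[
\nabla^\lambda=\nabla+\sum_iA_i\frac{du^i}{z_i},\qquad
\bn=\rho\,\nabla^\lambda\rho^{-1},\qquad\zeta=\rho\,\theta.
\]
Equation~\eqref{eq:pencil} reads $D_\lambda u=\bn_\d\zeta$. Thus Lemmas~\ref{lem:hydro} and~\ref{lem:nondeg} apply to $D_\lambda$ once $\Delta$ is inverted. In particular $\nabla^\lambda$ and $\bn$ are flat, $\bn$ is torsion-free, and $\bn_{D_\lambda}\zeta=0$.

Let $S_i=R[[z_i]]$ be the $z_i$-adic completion of $R[\lambda]$. Choose an integer $m>0$ with $m+\kappa_i>0$ for all $i$. Let $\cL$ be the free $R[\lambda]$-module spanned by the vector-valued forms
\[
\Delta^m\,\frac{du^{i_1}}{z_{i_1}}\wedge\dots\wedge\frac{du^{i_k}}{z_{i_k}}\otimes\d_j .
\]
It is a subcomplex of the de Rham complex of $\nabla^\lambda$.

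\begin{lemma}\label{lem:log}
The complexes $\cL\otimes S_i$ are acyclic, and $H^k(\cL)=0$ for $k\ge2$.
\end{lemma}

\begin{proof}
Remove the factor $\Delta^m$, which replaces $A_i$ by $A_i+m$. The commutator of the differential with the contraction by $z_i\d_i$ preserves the $z_i$-adic filtration, and acts on the $n$-th graded piece as $n+m+A_i$. Its eigenvalues $n+m$ and $n+m+\kappa_i$ are positive. So this null-homotopic operator is invertible on $\cL\otimes S_i$, which proves the first claim.

Now filter $\cL$ by the order of growth at $\lambda=\infty$. The graded pieces of order $n\ge0$ are copies of the de Rham complex of $\nabla$ on $B$, and are exact in positive degrees. It remains to treat the subcomplex of forms vanishing at $\lambda=\infty$. By partial fractions its elements are the sums $\sum_iz_i^{-1}du^i\wedge\beta_i$, with $\beta_i$ free of $\lambda$ and $du^i$. On the tuples $(\beta_i)$ the differential is $d_0+V$. Here $d_0$ acts on $\beta_i$, up to sign, as the exterior derivative in the variables $u'=(u^j)_{j\ne i}$, and $V$ is a matrix of smooth functions.

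Move the origin to a point of $B$, and let $J$ be the radial homotopy for $d_0$ in the variables $u'$. On tuples of positive degree we have
\[
[d_0+V,J]=1+VJ+JV,
\]
so it suffices to invert this operator. On a compact sub-box containing the origin consider the $C^l$ norm
\[
\|f\|=\sum_{|\alpha|\le l}\tau^{|\alpha|}\sup e^{-M|u|}|\d^\alpha f|,\qquad |u|=\sum|u^j|,\quad0<\tau\le1.
\]
The entries of $J$ have the form $f\mapsto\pm u^j\int_0^1t^rf(u^i,tu')\,dt$ with $j\ne i$ and $r\ge0$. Since $|u^j|\int_0^1e^{-M(1-t)|u'|}dt\le1/M$, they have norm at most $1/M+l\tau$. The norm of $V$ is bounded independently of $M$ and $\tau$. For $M$ large and $\tau$ small, the perturbation series $\sum(-VJ-JV)^n$ therefore converges. By uniqueness the inverses for different $l$ and different sub-boxes agree, and they give an inverse on smooth forms on $B$.
\end{proof}

For $k=2$ the last step is a linear case of Darboux's existence theorem for overdetermined systems.

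\begin{proposition}\label{prop:loc}
Let $d>p\ge0$. The map $H^p_d(\D[\lambda])\to\bigoplus_iH^p_d(\D_{S_i})$ is surjective, and it is bijective if $d\ge2$.
\end{proposition}

\begin{proof}
The functions $u^i-u^j$ are invertible, so partial fractions give an exact sequence
\[
0\to R[\lambda]\to R[\lambda,\Delta^{-1}]\oplus\bigoplus_iS_i\to\bigoplus_iS_i[z_i^{-1}]\to0.
\]
Let $C$ be $\D[\lambda]$ or $\cL$. Its terms are free over $R[\lambda]$, and its differential extends to all these rings. Hence the mapping fibre $F(C)$ of $C\to\bigoplus C\otimes S_i$ is quasi-isomorphic to the mapping fibre of $C[\Delta^{-1}]\to\bigoplus C\otimes S_i[z_i^{-1}]$.

By Lemma~\ref{lem:nondeg}, the complex $F(\D[\lambda])$ is then acyclic for $d-p\ge2$. For $d-p=1$ its $p$-th cohomology is $H^{p+1}(F(\cL))$. By Lemma~\ref{lem:log} this equals $H^{p+1}(\cL)$, and vanishes for $p\ge1$. The long exact sequence of the mapping fibre gives the claim.
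\end{proof}

\subsection{A normal form along $\lambda=u^i$}

Fix $i$. Write $z=z_i$, $\vartheta=z\d_i$, $D=D_\lambda$ and $B=I_i\times B'$. In this subsection the index $j$ is always different from $i$. Taylor expansion at $u^i=\lambda$ identifies $S=S_i$ with $C^\infty(I_i\times B')[[z]]$, where now $\lambda$ is the coordinate on $I_i$ and $\d_i=\d_z$. The ring of constants is $\Lambda=C^\infty(I_i)$.

The matrix $\rho$ maps $S^N$ isomorphically onto the module $T_{\log}$ spanned by $\vartheta$ and the $\d_j$. So $\bn_\vartheta$ and the $\bn_j$ act on $T_{\log}$, and they commute. Modulo $z$, the operator $\bn_\vartheta$ is an endomorphism $A$ conjugate to $A_i$. Its image lies in the line spanned by $\vartheta$, and $A\vartheta=\kappa_i\vartheta$. As $A$ is parallel along $B'$, its trace $\kappa_i$ depends only on $u^i$.

For the rest of this section assume that $\kappa_i$ is non-resonant, and put $\kappa=\kappa_i(\lambda)$ and $h=1/\kappa\in\Lambda$. The image of $A$ is then a parallel line, and $\bn_j\vartheta\equiv\Gamma^i_{ij}\vartheta$ modulo $z$. By flatness we can fix a positive function $H_i\in R$ with
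\begin{equation}\label{eq:lame}
\d_jH_i=\Gamma^i_{ij}H_i,\qquad j\ne i.
\end{equation}

\begin{lemma}\label{lem:normal}
There are functions $w=H_i^hz+O(z^2)\in S$ and $y\in S^{N-1}$ with invertible Jacobian, and odd variables $\phi$ and $\eta=(\eta^1,\dots,\eta^{N-1})$ related to $\theta$ by a matrix in $GL_N(S)$, such that
\begin{equation}\label{eq:normal}
\begin{aligned}
Dw&=hw\phi_1+w_1\phi,&\qquad D\phi&=\phi\phi_1,\\
Dy&=\eta_1-G(w)\phi_1,&D\eta&=G(w)\phi\phi_1,
\end{aligned}
\end{equation}
where $G=\sum_{n\ge1}G_nw^n$ and $G_n\in\Lambda^{N-1}$. At a point $\lambda$ with $\kappa=1/2$ all $G_n$ vanish. At a point $\lambda$ with $\kappa=1$ we have $G_n=0$ for $n\ge2$, while $G_1=0$ if and only if all $\Gamma^j_{ii}$ vanish on the hyperplane $u^i=\lambda$.
\end{lemma}

\begin{proof}
Let $\Omega_{\log}$ be the dual of $T_{\log}$. Modulo $z$, let $\sigma_0$ be the covector that vanishes on $\ker A$ and has $\sigma_0(\vartheta)=H_i$. It is parallel along $B'$. It extends uniquely to a solution $\sigma\in\Omega_{\log}$ of $\bn_\vartheta\sigma=-\kappa\sigma$, because the recursion at order $z^n$ has the nonzero eigenvalues $n$ and $n+\kappa$. The form $\bn_j\sigma$ solves the same equation and has no constant term, so it vanishes. Thus $\bn\sigma=-\kappa\frac{dz}z\otimes\sigma$.

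Write $\sigma=s\frac{dz}z+\sum s_jdu^j$. Since $\bn$ is torsion-free, $(\vartheta+\kappa)s_j=\d_js$. The operator $\vartheta+\kappa$ is invertible on $S$, so we may put $F=\kappa(\vartheta+\kappa)^{-1}s=H_i+O(z)$, and then $\d_jF=\kappa s_j$. With $w=zF^h$ we obtain $\sigma=F\frac{dw}w$, whence
\[
\bn\frac{dw}w=-\kappa\,\frac{dw}w\otimes\frac{dw}w.
\]

The induced connection on $\Omega_{\log}/S\frac{dw}w$ has zero residue, so the same recursion gives a parallel frame for it. Use $(w,u^j)$ as coordinates. As there is no torsion, the forms of this frame are closed along $B'$, so they equal $dy$ modulo $\frac{dw}w$ for some $y\in S^{N-1}$. In particular $(\d_jy)$ is invertible. The tensor $\bn dy$ is symmetric and lies in $\Omega_{\log}\otimes\frac{dw}w$. Hence
\[
\bn dy=-f\,\frac{dw}w\otimes\frac{dw}w,
\]
and flatness shows that $f=\sum f_nw^n$ has coefficients in $\Lambda^{N-1}$.

Evaluate this identity on $(\vartheta,\vartheta)$, using
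$\bn_\vartheta\vartheta=(\kappa_i+z\Gamma^i_{ii})\vartheta+z\sum_j(u^j-\lambda)\Gamma^j_{ii}\d_j$. The result is
\[
f=z\Big((\kappa-1)\d_zy+\sum_j(u^j-\lambda)\Gamma^j_{ii}\,\d_jy\Big)+O(z^2).
\]
So $f_0=0$, and where $\kappa=1$ the vanishing of $f_1$ is equivalent to that of all $\Gamma^j_{ii}$. Replacing $y$ by $y+\sum_{n\ge1}P_nw^n$ changes $f_n$ into $f_n-n(n-\kappa)P_n$. Take $P_n=\chi_n(\kappa)f_n$, where $\chi_n$ is a polynomial with $n(n-x)\chi_n(x)=1$ for $x\in\{1/2,1\}\setminus\{n\}$. Then the $f_n$ have the vanishing properties claimed for the $G_n$.

Finally, put $G_n=hf_n/n$, $\phi=\kappa\frac{dw}w(\zeta)$ and $\eta=dy(\zeta)+G\phi$. Pairing the equations $Du=\bn_\d\zeta$ and $\bn_D\zeta=0$ with $\frac{dw}w$ and $dy$ gives~\eqref{eq:normal}.
\end{proof}

\subsection{The weight operator}

The derivation $\delta=D-\phi\,\d$ of $\A_S$ squares to zero and kills $\phi$ and $\phi_1$. Hence $\delta_r=\delta-r\phi_1$ is a differential for every $r\in\Lambda$.

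\begin{lemma}\label{lem:weights}
The following statements hold on $\A_S$.
\begin{enumerate}
\item The differential $\delta_{-1}$ is acyclic.
\item $H^0_d(\delta_h)=0$ for $d\ge2$, and $H^1_d(\delta_h)=0$ for $d\ge4$. For $d=2,3$, every class in $H^1_d(\delta_h)$ is represented by $b\phi_d$, with $b\in\Lambda$ and $(h-d+1)b=0$.
\item $H^q_d(D)=0$ for $q\le2\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first eliminate $y$ and $\eta$. Let $\cB=\Lambda[[w]][w_1,w_2,\dots;\phi,\phi_1,\dots]$, and let $Q$ be $D$ or $\delta$. The element $Qy_s$ equals $\eta_{s+1}$ plus terms free of all $\eta_t$. So we may replace the generators $\eta_1,\eta_2,\dots$ by $Qu^j$ $(j\ne i)$ and $Qy_s$ $(s\ge1)$. For $Q=\delta$ we also replace $\eta$ by $\tilde\eta=\eta-y\phi$, which satisfies $\delta\tilde\eta=0$. The Poincar\'e lemma in the variables $u^j$ and $y_s$ then shows that the inclusions
\[
(\cB[\eta],D)\subset(\A_S,D),\qquad(\cB[\tilde\eta],\delta_r)\subset(\A_S,\delta_r)
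\]
are quasi-isomorphisms. Filtering by the degree in $\eta$ or $\tilde\eta$, we see that it is enough to prove the lemma for $\cB$.

On $\cB$ we use the homotopy $\d/\d\phi_1$, as in~\cite{cps16}. By~\eqref{eq:normal},
\[
U=\Big[D,\frac{\d}{\d\phi_1}\Big]=\sum_{s\ge0}(s+h)\,w_s\frac{\d}{\d w_s}+(s-1)\,\phi_s\frac{\d}{\d\phi_s},
\]
and $[\delta_r,\d/\d\phi_1]=U+\phi\,\d/\d\phi-r$. Consider a monomial in $\cB^q_d$ of degree $n$ in $w,w_1,\dots$. Put $k=d-q+1$ if it contains $\phi$, and $k=d-q$ otherwise; then $k\ge0$. The two operators act on it by
\[
nh+d-q\qquad\text{and}\qquad nh+k-r.
\]
The differential $D$ preserves $n$ and $d-q$, and $\delta_r$ preserves $n$ and $k$. So each complex is a product of subcomplexes, and those with nowhere vanishing weight are acyclic. By non-resonance, $n'h+k'$ vanishes nowhere if $n',k'\ge0$ are integers that are not both zero.

This gives (1) at once. In (3) it leaves only $n=0$, $d=q=2$, that is, the multiples of $\phi\phi_2=D\phi_1$.

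In (2) the weight is $(n-1)h+k$, and $k\ge1$ because $q\le1$ and $d\ge2$. So only $n=0$ contributes, that is, the elements $b\phi_d$. We have
\begin{equation}\label{eq:phid}
\delta_h\phi_d=(d-1-h)\phi_1\phi_d+\sum_{l=2}^{d-1}\binom dl\phi_l\phi_{d+1-l}.
\end{equation}
The sum vanishes for $d=2,3$. For $d\ge4$ it contains $\phi_2\phi_{d-1}$ with the nonzero coefficient $d(d-3)/2$.
\end{proof}

For $h=2$ the operator $U$ is proportional to the weight operator of~\cite{cps16}. In general, the first line of~\eqref{eq:normal} describes the action of vector fields on $h$-densities, and $\phi_2$, $\phi_3$ are the classical cocycles of Gelfand--Fuks theory~\cite{f86}.

\subsection{Filtration and the cohomology of $\D_S$}

An element of $\D_S$ is given freely by its values on $\phi,w,\eta,y$. Let $\Phi_d\in(\D_S)^1_d$ send $w$ to $\phi_d$, and $\phi,\eta,y$ to zero. We regard $\cV_i$ and $\cC_i$ as subspaces of $\Lambda$.

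\begin{proposition}\label{prop:local}
For $d\ge2$ we have $H^0_d(\D_S)=0$ and
\[
H^1_d(\D_S)=\begin{cases}\cV_i\,\Phi_2&d=2,\\ \cC_i\,\Phi_3&d=3,\\0&d\ge4.\end{cases}
\]
\end{proposition}

\begin{proof}
For $X\in\D_S^p$, equation~\eqref{eq:normal} gives
\begin{equation}\label{eq:triangular}
\begin{aligned}
{}[D,X]\phi&=\delta_{-1}(X\phi),\\
[D,X]w&=\delta_h(Xw)-(-1)^p(hw\d+w_1)X\phi,\\
[D,X]\eta&=D(X\eta)-(-1)^pX(G\phi\phi_1),\\
[D,X]y&=D(Xy)-(-1)^pX(\eta_1-G\phi_1).
\end{aligned}
\end{equation}
Thus the successive vanishing of $X\phi$, $Xw$, $X\eta$ defines a filtration of $\D_S$, whose graded pieces are the complexes of Lemma~\ref{lem:weights}. If $b$ lies in $\cV_i$ or $\cC_i$, then $bG=0$ by Lemma~\ref{lem:normal}. Together with~\eqref{eq:phid}, this shows that the listed elements are cocycles.

Let $\pi\colon\A_S\to\Lambda[\phi,\phi_1,\dots]$ set $w_s,\eta_s$ $(s\ge0)$ and $y_s$ $(s\ge1)$ to zero, and evaluate at a fixed point of $B'$. It commutes with $\d$ and $D$. If $X\in(\D_S)^1_d$ is a coboundary and $d\ge2$, the second line of~\eqref{eq:triangular} shows that $\pi(Xw)=0$. So the listed cocycles represent distinct classes.

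Now let $X\in(\D_S)^p_d$ be a cocycle, with $p\in\{0,1\}$ and $d\ge2$. By Lemma~\ref{lem:weights}(1) and (2), we can subtract coboundaries so that $X\phi=0$ and $Xw=b\phi_d$. Here $(h-d+1)b=0$, and $b=0$ unless $p=1$ and $d\in\{2,3\}$. If $d=3$, then $b\in\cC_i$. If $d=2$ and $p=1$, apply $\pi$ to the third line of~\eqref{eq:triangular}. The element $\pi(X\eta)$ is a multiple of the cocycle $\phi\phi_2$, so we get $bG_1\phi_2\phi\phi_1=0$. Hence $b\in\cV_i$.

Subtracting $b\Phi_d$, we may assume that $X\phi=Xw=0$. Lemma~\ref{lem:weights}(3) then removes first $X\eta$ and then $Xy$.
\end{proof}

\section{The bi-Hamiltonian cohomology and the deformations}\label{sec:bh}

We return from $\D[\lambda]$ to $\cP$ by a variant of the lemma of Barakat and Liu--Zhang~\cite{b08,lz13}.

\begin{theorem}\label{thm:bh}
For arbitrary exponents and $d>p\ge0$, the map $BH^p_d\to\bigoplus_iH^p_d(\D_{S_i})$ is surjective, and it is bijective if $d\ge2$. If all exponents are non-resonant, then
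\[
BH^0_{\ge2}=0,\qquad BH^1_2\cong\bigoplus_i\cV_i,\qquad BH^1_3\cong\bigoplus_i\cC_i,\qquad BH^1_{\ge4}=0.
\]
\end{theorem}

\begin{proof}
Filter $\D[\lambda]/\cP$ by $\deg_\lambda-p\ge1$. Each graded piece is a copy of $(\D,-[D_1,\cdot\,])$, which has no cohomology for $d\ge1$ by Lemma~\ref{lem:nondeg}. So $BH^p_d\to H^p_d(\D[\lambda])$ is surjective for $d\ge1$ and bijective for $d\ge2$. Now apply Propositions~\ref{prop:loc} and~\ref{prop:local}.
\end{proof}

The obstruction groups $BH^2_{\ge4}$ need not vanish. For instance, if $\kappa_i=1/2$, the local derivation $w\mapsto\phi_1\phi_3$ gives a nonzero class in $BH^2_4$, as one sees by applying $\pi$. We therefore localise the nonlinear problem as well. Let $\Def_i$ be the set of square-zero series $D_\lambda+\sum_{k\ge1}\epsilon^kX_k$, with $X_k\in(\D_{S_i})^1_{k+1}$, modulo Miura transformations with coefficients in $S_i$.

\begin{theorem}\label{thm:locdef}
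For arbitrary exponents, the map $\Def\to\prod_i\Def_i$ is a bijection.
\end{theorem}

\begin{proof}
We follow the argument of Goldman and Millson~\cite{gm}, using the first part of Theorem~\ref{thm:bh}. The word local refers to the ring $\prod S_i$.

Take a local deformation $D'$. Suppose that a global $\tilde D_\lambda$ has been found modulo $\epsilon^k$, and that $D'\equiv\tilde D_\lambda$ modulo $\epsilon^k$ after a local Miura transformation. The obstruction to extending $\tilde D_\lambda$ by one order lies in $BH^2_{k+2}$. It vanishes locally, hence it vanishes. Choose an extension. The coefficient of $\epsilon^k$ in $D'-\tilde D_\lambda$ is a local cocycle, so it is the sum of a cocycle in $\cP^1_{k+1}$ and a local coboundary. Add the first to $\tilde D_\lambda$, and remove the second by a local Miura transformation of order $\epsilon^k$. By induction the map is surjective.

Now let $\tilde D'_\lambda=g\tilde D_\lambda g^{-1}$ for two global deformations and a local $g=\exp(\epsilon^kZ+\dots)$. The coefficient of $\epsilon^k$ in $\tilde D_\lambda-\tilde D'_\lambda$ is a cocycle in $\cP^1_{k+1}$, locally equal to $[D_\lambda,Z]$. So it equals $[D_\lambda,W]$ for some $W\in\D^0_k$. The difference $Z-W$ is a local cocycle. By surjectivity on $BH^0_k$, we can choose $W$ so that $Z-W=[D_\lambda,V]$ with $V$ local of bidegree $(-1,k-1)$. Replace $\tilde D_\lambda$ and $g$ by
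\[
\tilde D''_\lambda=e^{\epsilon^kW}\tilde D_\lambda e^{-\epsilon^kW}\qquad\text{and}\qquad
g\,e^{-\epsilon^kW}e^{-\epsilon^k[\tilde D''_\lambda,V]}.
\]
The last factor commutes with $\tilde D''_\lambda$, so the new $g$ conjugates $\tilde D''_\lambda$ to $\tilde D'_\lambda$. It is the identity modulo $\epsilon^{k+1}$. Iterating gives a global equivalence.
\end{proof}

The invariants can be read off from a symbol, as for Poisson pencils~\cite{dlz06}. Modulo the ideal generated by the $u^j_s$ with $s\ge1$, we have $\tilde D_\lambda u\equiv\Sigma_\lambda(u,\epsilon\d)\,\theta_1$ for a matrix series $\Sigma_\lambda(u,t)=L-\lambda+O(t)$. Let
\[
\lambda_i(u,t)=u^i+\alpha_i(u)\,t+\gamma_i(u)\,t^2+\dots
\]
be the roots of $\det\Sigma_\lambda=0$. With $H_i$ as in~\eqref{eq:lame}, define the \emph{viscous} and \emph{dispersive invariants}
\begin{equation}\label{eq:inv}
a_i=H_i\alpha_i,\qquad
c_i=\begin{cases}\frac13H_i^2\gamma_i&\text{where }\kappa_i=\frac12,\\0&\text{elsewhere.}\end{cases}
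\end{equation}

\begin{theorem}\label{thm:main}
Let $(D_1,D_2)$ be a semisimple generalised bi-Hamiltonian structure of hydrodynamic type with non-resonant exponents. Then the invariants~\eqref{eq:inv} define a bijection
\[
\Def\;\cong\;\prod_{i=1}^N\cV_i\times\cC_i.
\]
If only some exponents are non-resonant, the corresponding invariants $(a_i,c_i)\in\cV_i\times\cC_i$ can still be prescribed arbitrarily.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:locdef}, it suffices to show that~\eqref{eq:inv} identifies $\Def_i$ with $\cV_i\times\cC_i$ when $\kappa_i$ is non-resonant. For $a\in\cV_i$ and $c\in\cC_i$ put
\[
D^{a,c}=D_\lambda+\epsilon\,a\,\Phi_2+6\epsilon^2c\,\Phi_3.
\]
Both added terms are cocycles, and all brackets $[\Phi_k,\Phi_l]$ vanish. So $D^{a,c}$ squares to zero.

If a local deformation agrees with some $D^{a,c}$ modulo $\epsilon^k$, their difference at order $\epsilon^k$ is a cocycle in $(\D_{S_i})^1_{k+1}$. By Proposition~\ref{prop:local} it can be removed by a Miura transformation of order $\epsilon^k$, together with a change of $a$ if $k=1$, or of $c$ if $k=2$. Hence every local deformation is equivalent to some $D^{a,c}$.

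A Miura transformation, or the change of variables of Lemma~\ref{lem:normal}, multiplies $\Sigma_\lambda$ on both sides by invertible matrices. These come from the linearisations, at a constant $u$, of the even and odd parts of the transformation. So the ideal generated by $\det\Sigma_\lambda$ in $S_i[[t]]$ is invariant, and so is the root $\lambda_i$. For $D^{a,c}$ the symbol is triangular, with determinant
\[
hw+a(\lambda)\,t+6c(\lambda)\,t^2,\qquad w=H_i^h\,(u^i-\lambda)+O\big((u^i-\lambda)^2\big).
\]
Since $h=1$ wherever $a\ne0$, we get $\alpha_i=a(u^i)/H_i$. Near a point with $h=2$ the function $a$ vanishes, so at that point $\gamma_i=3c(u^i)/H_i^2$. At all other points $c=0$. Thus $(a_i,c_i)=(a,c)$.
\end{proof}

\section{Some remarks}\label{sec:remarks}

Each deformation comes with a hierarchy of commuting flows.

\begin{theorem}\label{thm:flows}
Assume that the exponents are non-resonant, and fix a deformation. Every $Y_0\in\D^0_1$ that commutes with $D_1$ and $D_2$ extends uniquely to a series $Y=\sum_{k\ge0}\epsilon^kY_k$, with $Y_k\in\D^0_{k+1}$, that commutes with $\tilde D_1$ and $\tilde D_2$. The evolution equations $u_\tau=Yu$ obtained in this way commute pairwise.
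\end{theorem}

\begin{proof}
The obstruction to finding $Y_k$ lies in $BH^1_{k+2}$, which is zero for $k\ge2$. For $k=1$ its $i$-th local component is the class of $X=a_i[\Phi_2,Y_0]$. This class is $b\Phi_3$ with $b\in\cC_i$, and $\pi(Xw)=b\phi_3$ shows that $b$ is a multiple of $a_i$. Since $a_i$ vanishes where $\kappa_i=1/2$, we get $b=0$. Uniqueness and commutativity follow from $BH^0_{\ge2}=0$, applied to the lowest term of a difference or of a commutator.
\end{proof}

\subsubsection*{Bi-flat F-manifolds}
Let $\d_i\circ\d_j=\delta_{ij}\d_i$, $e=\sum\d_i$ and $E=\sum u^i\d_i$. A semisimple bi-flat F-manifold amounts to a flat torsion-free connection $\nabla$ such that $\nabla(\circ)$ is symmetric, $\nabla e=0$ and $\nabla\nabla E=0$. We recall the associated structure, cf.~\cite{lw}. For $\nu\in\mathbb R$ put $\mu=\nu-\nabla E$, and define in flat coordinates $v$
\[
D_\lambda v=(E-\lambda e)\circ\theta_1+v_1\circ\mu\theta,\qquad D_\lambda\theta=-\theta_1\circ\mu\theta.
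\]

To check that $D_\lambda^2=0$, let $\mathsf c$ be the matrix-valued form $X\mapsto X\circ$. It is closed, commutes with $L=E\circ$, and satisfies $\mathsf c\wedge\mathsf c=0$ and $dL=\mathsf c+[\mathsf c,\mu]$. Hence $\bn=d+(\mu-1)\rho^{-1}\mathsf c$. This connection is torsion-free, and $\bn(\mathsf cX)=d(\mathsf cX)$ for every vector field $X$. It is flat, because $\bn(\rho Z)=\mathsf c\mu Z$ for constant $Z$. Finally $\bn_{D_\lambda}\zeta=v_1\circ\mu\theta\circ\mu\theta=0$, so Lemma~\ref{lem:hydro} applies.

The principal hierarchy consists of flows $Y_0v=X\circ v_1$ with $d(\mathsf cX)=0$. Set $Y_0\theta=X\circ\theta_1$. Then $Y_0v$ and $\bn_{Y_0}\zeta$ are the values of the $\bn$-closed form $\mathsf cX$ on $v_1$ and on $D_\lambda v$. So $[D_\lambda,Y_0]=0$ by~\eqref{eq:cone}.

The exponents are $\kappa_i=\nu-\ell_i$, where $\ell_i=(\nabla E)^i_i$ in canonical coordinates. Each $\ell_i$ depends only on $u^i$ and is invariant under $e$, so it is constant. For $\nu=\frac12+\max\ell_i$ all exponents are positive and at least one equals $1/2$. Therefore \emph{every semisimple bi-flat F-manifold has, on a box of canonical coordinates, a generalised bi-Hamiltonian structure with nontrivial deformations to all orders, and each of them deforms the whole principal hierarchy}. On the other hand, the structure is rigid for all but countably many $\nu$.

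\subsubsection*{Poisson pencils}
If the metrics are $\operatorname{diag}(f^i)$ and $\operatorname{diag}(u^if^i)$, then $\kappa_i=1/2$ and we may take $H_i=|f^i|^{-1/2}$. Up to the sign of $f^i$, the $c_i$ are the usual central invariants. These are arbitrary by~\cite{cps18}. So every generalised deformation of a semisimple Poisson pencil is equivalent to a Poisson one.

\subsubsection*{KdV and Burgers}
For $N=1$ and constant $\kappa$, consider
\[
D_\lambda u=(u-\lambda)\theta_1+\kappa u_1\theta,\qquad D_\lambda\theta=\kappa\theta\theta_1,
\]
with $H=1$. For $\kappa=1/2$, adding $\epsilon^2\theta_3/8$ to $D_\lambda u$ gives the KdV pencil, with $c=1/24$. For $\kappa=1$, adding $\epsilon\theta_2$ gives the Burgers recursion operator $u+u_1\d^{-1}+\epsilon\d$, with $a=1$. For any other positive $\kappa$ all deformations are trivial.

\subsubsection*{The generalised $\varepsilon$-system}
This bi-flat F-manifold~\cite{l14} depends on constants $\varepsilon_1,\dots,\varepsilon_N$. For $j\ne i$ it has
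\[
\Gamma^i_{ij}=-\Gamma^i_{jj}=\frac{\varepsilon_j}{u^i-u^j},\qquad\Gamma^i_{ii}=-\sum_{j\ne i}\Gamma^i_{ij}.
\]
Here $\kappa_i=\nu'-\varepsilon_i$ with $\nu'=\nu-1+\sum\varepsilon_j$, and for $N\ge2$ the $u^i$-lines are straight exactly when $\varepsilon_i=0$. If all $\varepsilon_i$ are equal to $\varepsilon$, the choice $\nu'=\varepsilon+\frac12$ gives $N$ dispersive invariants. If each $\varepsilon_i$ is $0$ or $1/2$, the choice $\nu'=1$ again gives $N$ arbitrary functions: a viscous one for each $\varepsilon_i=0$ and a dispersive one for each $\varepsilon_i=1/2$.

\end{document}
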